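\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\bam}{\overline m}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\pO}{\partial\Omega}

\begin{document}

\title[Line tension and wetting layers]{Line tension and wetting layers in the\\ gradient theory of phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 49J45, 82B26; Secondary 49Q20, 82B24.}
\keywords{Gradient theory of phase transitions, Development by $\Gamma$-convergence, Line tension, Wetting.}

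\begin{abstract}
We study the van der Waals free energy, with interface width $\eps$, in a smooth bounded domain of $\bb R^n$ with a smooth Dirichlet datum lying between the two wells. We compute the second term of its development by $\Gamma$-convergence, so far known only when the limiting minimizer is a constant. No assumption is made on the dimension or on the limiting interfaces, which may be singular, degenerate, or not unique. If the datum avoids the wells, this term has order $\eps$. It is the sum of a curvature energy on the wall and of a negative line tension, concentrated where the interface meets the wall and given by a variational problem in the half-plane. If the datum reaches the wells, there is a term of order $\eps|\log\eps|$, carried by the part of the wall on which the interface lies.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

In the theory of van der Waals and Cahn--Hilliard \cite{ch,vdw}, a two-phase system in a container $\Omega\subset\bb R^n$ is described by a scalar field $u$ with free energy
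\begin{equation}
\label{energy}
E_\eps(u)=\int_\Omega\Big[\eps|\nabla u|^2+\frac1\eps V(u)\Big]\,\rmd r\,.
\end{equation}
Here $V$ is a double well potential vanishing at the pure phases $\pm1$, and $\eps$ is the width of the layer that separates them. As $\eps\to0$, $E_\eps$ $\Gamma$-converges to a multiple of the area of the interface \cite{mm}. If the field is prescribed on the wall, $u=g$ on $\pO$, the limit $E_0$ also contains the cost of the layers that join $g$ to the adjacent phase \cite{modica,ors}. This is the energy of classical capillarity. Its minimizers have minimal interfaces, which meet the wall along a \emph{contact line} at an angle determined by $g$. Where $g$ is a pure phase the angle degenerates, and the interface may lie on the wall.

The functional $E_0$ forgets the structure of the layers and may have many minimizers. To go further one looks, following Anzellotti and Baldo \cite{ab,abo}, for a non trivial limit of $E_\eps-\min E_0$, suitably magnified. Bertini, Butt\`a, and Garroni \cite{bbg} obtained such a development in the plane, for an interface pinned near a straight wall held at a pure phase. They showed that the wall exerts an exponential repulsion, which keeps the interface at a distance of order $\eps|\log\eps|$. For general containers, the second term of the development was computed by Fonseca, Kreutz, and Leoni \cite{fkl1,fkl2}, and by Colasanto and Steinke \cite{cs} for subquadratic wells. These three papers assume that the only minimizer of $E_0$ is a constant, so that there is no interface inside $\Omega$ and no contact line. The general case is discussed in \cite[Remark~1.3]{fkl1}, where an upper bound is announced for $n=2$, and \cite{cs} singles it out as the most interesting remaining question. For the different problem of a mass constraint with free boundary values, see \cite{lm}.

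In this paper we treat the general case, in every dimension. The answer can be guessed as follows. The boundary layer has width $\eps$, and the surfaces parallel to the wall change their area at a rate given by its mean curvature $H$. This produces a surface term of order $\eps$. There is no such term along the interface, which is minimal. Along the contact line $\mc C$ three layers overlap in a tube of radius $\eps$, and this produces a line term of the same order. Thus, if $|g|<1$, we expect
\begin{equation}
\label{dev1}
E_\eps\approx E_0+\eps\Big\{-\int_{\pO}H\kappa+\int_{\mc C}\tau\Big\}\,,
\end{equation}
with coefficients $\kappa$ and $\tau$ depending on $g$. Suppose instead that on a set $Z\subset\pO$ the datum is a pure phase and the interface lies on the wall. Moving it to a distance $\eps t$ costs $\eps t|H|$ per unit area, while the repulsion found in \cite{bbg} is of order $\rme^{-\beta t}$, where $\beta$ depends on $V$. Optimizing in $t$ suggests
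\begin{equation}
\label{dev2}
E_\eps\approx E_0+\eps|\log\eps|\int_Z\frac{|H|}{\beta}\,.
\end{equation}
We prove both \eqref{dev1} and \eqref{dev2} as $\Gamma$-convergence results.

The main difficulty is the lower bound. The line tension $\tau$ is negative, and it is the finite part of a divergent integral, so that it does not follow from semicontinuity alone. We cannot expand around the limiting interface either, since no smoothness or stability is assumed. Instead, we cut each level set of $u$ at a distance $\eps T$ from the wall, where $T$ depends on the level. A diffeomorphism turns the outer part into a competitor for $E_0$. Minimality then bounds its energy, up to a first variation of the area. If $T$ grows fast enough with the level, the inner part is a \emph{nonnegative} functional of Modica--Mortola type on the wall, whose two wells are the two boundary layers. Its transition energy is $\tau$ plus a divergent term, and the latter cancels the first variation exactly.

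Some of the tools are classical. The passage to the limit in inner variations through Reshetnyak's theorem goes back to \cite{lum}. The tilt excess of Section~\ref{sec:4} is a frozen version of the relative entropy of \cite{fls}. The upper bound uses the comparison of parallel surfaces of \cite{hk}, and the structure of the contact line is taken from \cite{dpm}.

We close with a comment on the physical content of \eqref{dev1}. An energy proportional to the length of the contact line has been part of the thermodynamics of capillarity since Gibbs. In gradient theories it is usually defined, and computed numerically, as the excess free energy of a planar three-phase configuration, see \cite{pbh,rw}. Alberti, Bouchitt\'e, and Seppecher \cite{abs} obtained a line energy at leading order by adding a strong double well potential on the wall. In \eqref{dev1} nothing is added to the model: the planar excess is shown to be the true correction to the capillary energy, in arbitrary geometry.

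\section{The main result}
\label{sec:2}

Let $\Omega\subset\bb R^n$, $n\ge2$, be a bounded open set with smooth boundary. We denote by $d$ the distance from $\pO$, by $\nu$ the inner normal, and by $H=-\Delta d|_{\pO}$ the sum of the principal curvatures, which is positive for a ball. We set $\Omega_r=\{x\in\Omega\colon d(x)>r\}$. Integrals over hypersurfaces are taken with respect to $\mc H^{n-1}$, and those over the contact line with respect to $\mc H^{n-2}$.

The potential $V$ is smooth and nonnegative, vanishes only at $\pm1$, grows at least linearly at infinity, and satisfies $V''(\pm1)>0$. It need not be even. We set
\begin{equation*}
h=\sqrt V\,,\qquad \Phi(u)=\int_{-1}^u2h(s)\,\rmd s\,,\qquad \beta_\pm=\sqrt{2V''(\pm1)}\,.
\end{equation*}
Replacing $(V,\eps)$ by $(k^2V,k\eps)$ multiplies $E_\eps$ by $k$. We may therefore assume that the surface tension $\Phi(1)$ equals one. The instanton $\bam$ solves $\bam'=h(\bam)$, $\bam(0)=0$, and its energy density $\rho=2V(\bam)=(\Phi\circ\bam)'$ has total mass one. To a boundary value $g\in[-1,1]$ we associate
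\begin{equation*}
a=\Phi(g)\,,\qquad b=1-a\,,\qquad \sigma=\cos\theta=b-a\,,\qquad\theta\in[0,\pi]\,.
\end{equation*}
If $|g|<1$ we also introduce the two boundary layers and their first moments,
\begin{equation*}
\gamma=\bam^{-1}(g)\,,\qquad U_\pm(t)=\bam(\gamma\pm t)\,,\qquad \kappa_\pm(g)=\int_0^\infty t\,\rho(\gamma\pm t)\,\rmd t\,.
\end{equation*}

We now define the line tension. On the half-plane $\bb H=\{(x,t)\colon t>0\}$ consider the function
\begin{equation}
\label{wedge}
u_g(x,t)=\bam\big(\gamma+\med\{-t,\;x\sin\theta+t\cos\theta,\;t\}\big)\,,
\end{equation}
where $\med$ is the median. It patches together $U_-$, a planar front, and $U_+$. The phases $+1$ and $-1$ occupy wedges of opening $\pi-\theta$ and $\theta$. For $\varphi\in C^\infty_c(\bb H)$ let
\begin{equation*}
\mc P(g,\varphi)=\int_{\bb H}\Big[|\nabla(u_g+\varphi)|^2+V(u_g+\varphi)-|\nabla u_g|^2-V(u_g)\Big]\,.
\end{equation*}
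The \emph{line tension} is
\begin{equation}
\label{tau}
\tau(g)=\tau_0(g)+\inf_\varphi\mc P(g,\varphi)\,,\qquad \tau_0(g)=-2\kappa_+\tan\frac\theta2-2\kappa_-\cot\frac\theta2\,.
\end{equation}
The term $\tau_0$ is the energy of $u_g$ in excess of its three surface contributions. We shall see that $\tau$ is locally bounded and that $\tau<\tau_0<0$.

Fix $g\in C^\infty(\pO;[-1,1])$. We regard $E_\eps$ as a functional on $L^1(\Omega)$, equal to $+\infty$ unless $u\in H^1(\Omega)$ and $u=g$ on $\pO$. By \cite{modica,ors}, sequences with bounded energy are precompact in $L^1(\Omega)$, and $E_\eps$ $\Gamma$-converges to a functional $E_0$. The latter is finite only on functions $u=2\chi_A-1$ with $A$ of finite perimeter, and it is given by
\begin{equation}
\label{E0}
E_0(u)=E_0(A)=P(A;\Omega)+\int_{\pO}\big(a+\sigma\chi_A\big)\,,
\end{equation}
where boundary values are traces. Let $m_0=\min E_0$, and let $\mc U$ be the set of minimizers.

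Let $u_0=2\chi_A-1\in\mc U$. We recall what is known about its interface. By the interior regularity theory \cite{maggi,simon}, $A$ can be taken open, with $M=\Omega\cap\partial A$ satisfying $\mc H^{n-1}(M)=P(A;\Omega)$. Moreover, $M$ is stationary in $\Omega$, and it is a smooth minimal hypersurface near each point at which a ball touches it from one side. Set
\begin{equation*}
\Sigma_\pm=\{y\in\pO\colon u_0(y)=\pm1\}\,,\qquad Z_\pm=\{g=\pm1\}\cap\Sigma_\mp\,,\qquad \mc C=\overline M\cap\{|g|<1\}\,.
\end{equation*}
Thus $Z=Z_+\cup Z_-$ is the part of the wall on which the interface lies, and $\mc C\subset\pO$ is the contact line. By \cite[Theorems~1.2 and 1.10, Remark~1.6]{dpm}, there is a relatively open set $\mc C_{\rm reg}\subset\mc C$ with $\mc H^{n-2}(\mc C\setminus\mc C_{\rm reg})=0$ and the following properties. Near each point of $\mc C_{\rm reg}$, $\overline M$ is a smooth hypersurface with boundary $\mc C$, and $\mc C$ separates $\Sigma_+$ from $\Sigma_-$. Along $\mc C_{\rm reg}$, the inner normal of $A$ forms the angle $\theta$ with $\nu$ (Young's law).

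For $u_0\in\mc U$ we define
\begin{equation*}
\mc G(u_0)=-\sum_\pm\int_{\Sigma_\pm}H\,\kappa_\pm(g)+\int_{\mc C}\tau(g)\,,\qquad
\mc G^{\log}(u_0)=\sum_\pm\frac1{\beta_\pm}\int_{Z_\pm}|H|\,,
\end{equation*}
the first one only when $|g|<1$ on $\pO$. Both functionals are set equal to $+\infty$ on $L^1(\Omega)\setminus\mc U$.

\begin{theorem}
\label{main}
Let $g\in C^\infty(\pO;[-1,1])$. As $\eps\to0$, the following hold in $L^1(\Omega)$.
\begin{itemize}
\item[(a)] \emph{(Line tension)} If $|g|<1$, then $\eps^{-1}(E_\eps-m_0)$ $\Gamma$-converges to $\mc G$.
\item[(b)] \emph{(Wetting)} In general, $(\eps|\log\eps|)^{-1}(E_\eps-m_0)$ $\Gamma$-converges to $\mc G^{\log}$.
\end{itemize}
Both families are equicoercive, and both limits are finite on $\mc U$.
\end{theorem}

In particular, $\min E_\eps=m_0+\eps\min\mc G+o(\eps)$ in case (a), and every limit point of minimizers of $E_\eps$ minimizes $\mc G$ among the minimizers of $E_0$. The analogous statements hold in case (b).

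\begin{remark}
\label{thick}
The proof also locates the interface in the wetting layer. Let $u_\eps$ be minimizers converging to $u_0$. Then, in measure on $Z_\pm\cap\{H\ne0\}$, the function $u_\eps(y+t\eps|\log\eps|\,\nu(y))$ converges to $\pm1$ if $0<t<1/\beta_\pm$, and to $\mp1$ if $t>1/\beta_\pm$. This distance is one half of the critical height found in \cite{bbg} for a straight wall.
\end{remark}

\begin{remark}
If $u_0$ is constant, the values of $\mc G$ and $\mc G^{\log}$ are those found in \cite{fkl1,fkl2}, where less regular and $\eps$-dependent data are allowed. The corner term announced in \cite[Remark~1.3]{fkl1} is, like $\tau_0$, an explicit combination of $\kappa_+$ and $\kappa_-$. The strict inequality $\tau<\tau_0$ shows that the patched profile \eqref{wedge} is never optimal. When $g$ reaches a well, we do not identify the terms beyond the order $\eps|\log\eps|$.
\end{remark}

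Section~\ref{sec:3} contains the estimates along the normals to the wall, and Section~\ref{sec:4} the analysis of the line tension. In Section~\ref{sec:5} we describe sequences of small excess energy and split their energy into an inner and an outer part. Theorem~\ref{main} is proved in Section~\ref{sec:6}. A formula for the first variation of $M$ is deferred to Appendix~\ref{sec:a}.

\section{One-dimensional problem}
\label{sec:3}

From now on $c>0$ denotes a constant that depends only on $V$. The constant $C$ may also depend on $\Omega$, on $g$, and on a compact subset of $(-1,1)$ when one is specified. Both may change from line to line. For a function $u$ with values in $[-1,1]$ we always write
\begin{equation*}
v=\Phi(u)\in[0,1]\,,\qquad w=\bam^{-1}(u)\in[-\infty,+\infty]\,,
\end{equation*}
so that $|\nabla v|\le|\nabla u|^2+V(u)$. The function $h$ is smooth on $[-1,1]$, with $h'(\pm1)=\mp\beta_\pm/2$. Hence
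\begin{equation}
\label{tails}
C^{-1}\le\rme^{\beta_\pm|s|}\rho(s)\le C\quad(\pm s\ge0)\,,\qquad \min\{\Phi,1-\Phi\}\le CV\quad\text{on }[-1,1]\,.
\end{equation}

\begin{lemma}
\label{ode}
For each $\alpha\in(0,1)$ there is a constant $C$ with the following property. Let $\alpha\le|k|\le1$, let $I\ni0$ be an interval, and let $u\colon I\to[-1,1]$ be absolutely continuous with $|u(0)|\le1-\alpha$. Set $f=u'-kh(u)$, and let $U$ solve $U'=kh(U)$, $U(0)=u(0)$. If $\|f\|_{L^2(I)}\le1/C$, then $\|u-U\|_{H^1(I)}\le C\|f\|_{L^2(I)}$.
\end{lemma}

\begin{proof}
By time reversal it suffices to consider $t\ge0$. The function $z=u-U$ solves $z'=pz+f$, $z(0)=0$, where $p$ is a bounded difference quotient of $kh$. Now $U$ tends to the well at which $kh'<0$. Hence there are $t_0,p_0,z_0>0$, depending on $\alpha$, such that $p\le-p_0$ whenever $t\ge t_0$ and $|z|\le z_0$. As long as $|z|\le z_0$ we thus have
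\begin{equation*}
|z(t)|\le C\int_0^t\rme^{-p_0(t-s)}|f(s)|\,\rmd s\le C\|f\|_{L^2}\,.
\end{equation*}
If $\|f\|_{L^2}$ is small, this holds for all $t$. Young's convolution inequality and the equation for $z$ conclude the proof.
\end{proof}

The relevant integrand along a normal is $u'^2+V(u)-\sigma v'\ge0$. Its integral over $(0,\infty)$ has the same value on the two boundary layers, since
\begin{equation}
\label{2ab}
(1-\sigma)\,b=(1+\sigma)\,a=2ab\,.
\end{equation}
The next two lemmata show that this value is essentially the minimum. In both, $L\ge1$ and $u\in H^1(0,L)$ satisfies $|u|\le1$ and $u(0)=g$.

\begin{lemma}
\label{flat}
Uniformly in $g\in[-1,1]$,
\begin{equation*}
\int_0^L\big[u'^2+V(u)-\sigma v'\big]\,\rmd t\ge2ab-C\rme^{-cL}\,.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\mu=\min V(u)$ be attained at $t_1$. We use $u'^2+V\ge\mu+2\sqrt{V-\mu}\,|u'|$ separately on $(0,t_1)$ and $(t_1,L)$, together with
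\begin{equation*}
\int_{\{V\ge\mu\}\cap[-1,1]}\big(h-\sqrt{V-\mu}\,\big)\le\int_{\{V\ge\mu\}\cap[-1,1]}\frac\mu h\le C\mu(1+|\log\mu|)\,.
\end{equation*}
With $\psi(z)=|z|-\sigma z\ge0$, the integral in the statement is then at least
\begin{equation*}
\mu L+\psi(v(t_1)-a)+\psi(v(L)-v(t_1))-C\mu(1+|\log\mu|)\,.
\end{equation*}
By \eqref{tails}, $v(t_1)$ is within $C\mu$ of $0$ or $1$, so that $\psi(v(t_1)-a)\ge2ab-C\mu$ by \eqref{2ab}. Finally, $\mu\,(L-C-C|\log\mu|)$ is negative only if $\mu\le C\rme^{-cL}$, and the claim follows.
\end{proof}

If $|g|<1$, the bound survives when the integrand is discarded wherever $t$ is much larger than $|w|$. It also becomes coercive.

\begin{lemma}
\label{cut}
Let $g$ range in a compact subset of $(-1,1)$. There are $K_0\ge1$ and $C$ such that, for every measurable $\eta\colon(0,L)\to\{0,1\}$ that equals $1$ on $\{t\le K_0+|w(t)|\}$,
\begin{equation*}
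\int_0^L\eta\,\big[u'^2+V(u)-\sigma v'\big]\,\rmd t-2ab\ge\frac1C\min_\pm D_\pm-C\rme^{-cL}\,,
\end{equation*}
where $D_\pm=\int_0^L\eta\,(u'\mp h(u))^2\,\rmd t$.
\end{lemma}

\begin{proof}
Let $[0,t_*]$ be the largest interval of this form in $[0,L]$ on which $t\le K_0+|w(t)|$. Let $\mu=\min_{[0,t_*]}V(u)$ be attained at $t_1$. By \eqref{tails}, $v(t_1)$ is within $C\mu$ of $0$ or $1$. The two cases are symmetric, and we assume $1-v(t_1)\le C\mu$. On $(0,t_1)$ we have $\eta=1$ and
\begin{equation*}
u'^2+V-\sigma v'=(u'-h)^2+(1-\sigma)v'\,.
\end{equation*}
On $(t_1,L)$ we use $u'^2+V-\sigma v'\ge\frac12(1-|\sigma|)(u'-h)^2$. By \eqref{2ab}, the left hand side in the statement is at least
\begin{equation}
\label{prel}
D_+/C_1-C_1\mu\,,
\end{equation}
with $C_1$ independent of $K_0$. If $\mu=0$ we are done. If $t_*=L$, then $|w(L)|\ge L-K_0$, so that $\mu\le C\rme^{-c(L-K_0)}$, and we are done as well.

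In the remaining case, $w$ is finite on $[0,t_*]$ and $t_*=K_0+|w(t_*)|$. For $r\ge1$ and $p\in\bb R$ we have
\begin{equation*}
1-p\le r(1-p)^2+p/r\,,
\end{equation*}
because $1-p-p/r\le2|1-p|-1/r$. We take $p=w'$ and $r=V(u)/\mu$, and integrate over $(0,t_*)$. Since $V(u)(1-w')^2=(u'-h)^2$, we get
\begin{equation*}
K_0-|\gamma|\le t_*-w(t_*)+\gamma\le\frac{D_+}\mu+\mu\int_\gamma^{w(t_*)}\frac{\rmd s}{V(\bam(s))}\,.
\end{equation*}
By \eqref{tails}, $|\int_0^s1/V(\bam)|\le C/V(\bam(s))$, and $V(\bam)\ge\mu$ at both endpoints of the last integral. Hence $D_+\ge\mu(K_0-C_2)$, with $C_2$ independent of $K_0$. For $K_0=C_2+2C_1^2$, the quantity \eqref{prel} is at least $D_+/(2C_1)$.
\end{proof}

We shall use Lemma~\ref{cut} for Lipschitz functions $u(x,t)$ that depend on a parameter $x$. Given a piecewise affine function $T\ge0$, set
\begin{equation}
\label{Theta}
\Theta_T(x)=\int_0^L\!\int_{-\infty}^{w(x,t)}\rho(s)\,\mathbf 1_{\{t\le T(s)\}}\,\rmd s\,\rmd t\,.
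\end{equation}
Then $0\le\Theta_T\le\int\rho\,T$ and, by the chain rule, $\nabla_x\Theta_T=\int_0^L\mathbf 1_{\{t\le T(w)\}}\nabla_xv\,\rmd t$. Let $T_0(s)=K_0+|s|$ and $|\xi|\le\sin\theta$. The integrand below is nonnegative, since $|\xi|^2+\sigma^2\le1$. Restricting it to $\{t\le T_0(w)\}$ and using Lemma~\ref{cut}, we obtain
\begin{equation}
\label{slab}
\int_0^L\big[|\nabla_xu|^2+u_t^2+V(u)-\sigma v_t-\xi\cdot\nabla_xv\big]\,\rmd t\ge2ab-\xi\cdot\nabla_x\Theta_{T_0}-C\rme^{-cL}\,.
\end{equation}
Here $g=u(x,0)$ may depend on $x$, within the given compact set. Note that $\Theta_{T_0}$ is bounded uniformly in $L$.

\section{Two-dimensional problem}
\label{sec:4}

In this section $g$ is a constant, ranging in a compact subset of $(-1,1)$. With $e=(\sin\theta,\cos\theta)$, we introduce the tilt excess
\begin{equation*}
q(u)=|\nabla u-h(u)\,e|^2=|\nabla u|^2+V(u)-e\cdot\nabla\Phi(u)\,.
\end{equation*}
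The last term is a null Lagrangian, so that $\mc P(g,\varphi)=\int_{\bb H}[q(u_g+\varphi)-q(u_g)]$. By density, in \eqref{tau} we may use any bounded $\varphi\in H^1_0(\bb H)$ with bounded support.

The excess $q(u_g)$ equals $(1-\sigma)\rho(\gamma+t)$ for $t<x\cot\frac\theta2$, equals $(1+\sigma)\rho(\gamma-t)$ for $t<-x\tan\frac\theta2$, and vanishes elsewhere. By \eqref{2ab} and the identities $\sin\theta=(1+\sigma)\tan\frac\theta2=(1-\sigma)\cot\frac\theta2$,
\begin{equation}
\label{J0}
\begin{split}
J_0&:=\int_{\bb R}\Big[\int_0^\infty q(u_g)\,\rmd t-2ab\Big]\rmd x\\
&\phantom{:}=-(1-\sigma)\kappa_+\tan\tfrac\theta2-(1+\sigma)\kappa_-\cot\tfrac\theta2=\tau_0+(\kappa_++\kappa_-)\sin\theta\,.
\end{split}
\end{equation}
The next result says that $\tau$ can be computed in a large box, with no condition on its upper side.

\begin{proposition}
\label{box}
We have $-C\le\tau<\tau_0$. Moreover, let $K$ be large, and let $Q=(0,\ell)\times(0,K)$ with $\ell\le K^6$. If $u\colon\overline Q\to[-1,1]$ is Lipschitz, $u(\cdot,0)=g$, and
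\begin{equation}
\label{sides}
\|u(0,\cdot)-U_-\|_{H^1(0,K)}+\|u(\ell,\cdot)-U_+\|_{H^1(0,K)}\le1/K\,,
\end{equation}
then
\begin{equation}
\label{boxineq}
\int_Qq(u)-2ab\,\ell\ge\tau+(\kappa_++\kappa_-)\sin\theta-C/K\,.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: bounds on $\tau$.} Integrating \eqref{slab} with $\xi=\sin\theta$ over a bounded interval $I$ gives, for each Lipschitz $u$ with $|u|\le1$ and $u(\cdot,0)=g$,
\begin{equation}
\label{apriori}
\int_{I\times(0,L)}q(u)-2ab\,|I|\ge-C-C|I|\,\rme^{-cL}\,.
\end{equation}
We apply this to the truncation of $u_g+\varphi$ at $\pm1$, which has a smaller excess. Letting $L\to\infty$ and then $I\uparrow\bb R$, we get $J_0+\mc P(g,\varphi)\ge-C$. Hence $\tau\ge-C$. The gradient of $u_g$ jumps across two half-lines, so that $u_g$ is not a weak solution of $2\Delta u=V'(u)$. Therefore $\inf\mc P<0$.

\smallskip\noindent
\emph{Step 2: choice of a good line.} The right hand side of \eqref{boxineq} is smaller than $J_0<0$, so we may assume that the left hand side is negative. We extend $u$ to $\bb R\times(0,K)$ by $U_-$ for $x\le-1$, by $U_+$ for $x\ge\ell+1$, and by linear interpolation in $x$ on the two remaining intervals. Let $I=(-K^7,K^7)$ and
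\begin{equation*}
J(k)=\int_{I\times(0,k)}q(u)-2ab\,|I|\,.
\end{equation*}
Since $h$ is Lipschitz and $\int_0^Kq(U_\pm)\,\rmd t\le2ab$, the assumption \eqref{sides} gives
\begin{equation}
\label{JK}
J(K)\le\int_Qq(u)-2ab\,\ell+C/K\le C\,.
\end{equation}
On the other hand, $J(K/2)\ge-C$ by \eqref{apriori}. There is thus $k\in(K/2,K)$ such that
\begin{equation*}
\int_I\big(u_x-h(u)\sin\theta\big)^2(x,k)\,\rmd x\le\int_Iq(u)(x,k)\,\rmd x\le C/K\,.
\end{equation*}
The function $u(\cdot,k)$ vanishes at some $x_1\in(-1,\ell+1)$. By Lemma~\ref{ode}, its distance from $\bam((\cdot-x_1)\sin\theta)$ in $H^1(I)$ is at most $CK^{-1/2}$.

\smallskip\noindent
\emph{Step 3: gluing.} Let $u_*=u_g(\cdot-x_0,\cdot)$, where $\gamma+(x_1-x_0)\sin\theta+k\sigma=0$. Then $|x_0-x_1|\le CK$. On the line $t=k$, $u_*$ differs from $\bam((\cdot-x_1)\sin\theta)$ by at most $C\rme^{-cK}$ in $W^{1,\infty}$. Moreover, $u_*=u$ for $t\le K$ and $|x|\ge K^7/2$. Hence $z=u(\cdot,k)-u_*(\cdot,k)$ has compact support in $I$, and $\|z\|_{H^1}^2\le C/K$. Define
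\begin{equation*}
\tilde u=u\quad\text{for }t\le k\,,\qquad\tilde u=u_*+(k+1-t)_+\,z(x)\quad\text{for }t>k\,.
\end{equation*}
Up to a translation, $\tilde u-u_*$ is admissible in \eqref{tau}. Since $q(u_*)\le C\rme^{-ct}$, the integral of $q(\tilde u)$ over $I\times(k,k+1)$ is at most $C/K$. For the same reason, and by \eqref{J0},
\begin{equation*}
\int_{I\times(0,k+1)}q(u_*)-2ab\,|I|=J_0+O(1/K)\,.
\end{equation*}
Therefore
\begin{equation*}
\tau-\tau_0\le\int_{I\times(0,k+1)}\big[q(\tilde u)-q(u_*)\big]\le J(K)-J_0+C/K\,.
\end{equation*}
Together with \eqref{J0} and \eqref{JK}, this is \eqref{boxineq}.
\end{proof}

\section{Compactness}
\label{sec:5}

The equicoercivity in Theorem~\ref{main} is inherited from that of $E_\eps$. In this section we obtain finer information. We fix a smooth vector field $X$ on $\bb R^n$ that equals the gradient of the signed distance near $\pO$, so that $X=\nu$ on $\pO$. The following fact is proved in Appendix~\ref{sec:a}.

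\begin{proposition}
\label{var}
If $u_0\in\mc U$, then $H\le0$ a.e.\ on $Z$, and
\begin{equation*}
\int_M\dive_MX=-\int_{\mc C}\sin\theta\,.
\end{equation*}
In particular, $\mc H^{n-2}(\mc C)<\infty$ if $|g|<1$.
\end{proposition}

Let $L=L_\eps=\lambda|\log\eps|$. We fix $\lambda>\max_\pm1/\beta_\pm$ so large that $\rme^{-cL}\le\eps^3$, where $c$ is the constant of Lemmata~\ref{flat} and \ref{cut}. Throughout this section we consider a sequence such that
\begin{equation}
\label{seq}
u_\eps\to u_0\in\mc U\ \text{ in }L^1(\Omega)\,,\qquad E_\eps(u_\eps)\le m_0+C\eps L\,.
\end{equation}
By truncation and density, at a cost $\eps^2$ in energy, we may assume that $u_\eps$ is Lipschitz with values in $[-1,1]$. We drop the index and write $u,v,w$. Near the wall we use the coordinates $(y,t)\mapsto y+\eps t\,\nu(y)$, in which the volume element is $\eps(1-\eps tH+O(\eps^2t^2))\,\rmd t\,\rmd y$.

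By a diagonal argument we choose $r_\eps\to0$, $r_\eps\ge\sqrt\eps$, such that $u(\cdot,R_\eps)\to u_0$ in $L^1(\pO)$, where $R_\eps=r_\eps/\eps$. We set
\begin{equation*}
\mc B_\eps(y)=\int_0^{R_\eps}\big[u_t^2+V(u)\big]\,\rmd t\,.
\end{equation*}

\begin{lemma}
\label{first}
As $\eps\to0$, $\int_{\Omega_{r_\eps}}|\nabla v|\to\mc H^{n-1}(M)$, $\mc B_\eps\to|\Phi(u_0)-a|$ in $L^1(\pO)$, and
\begin{equation}
\label{layers}
\int_{\pO}\int_0^{R_\eps}\Big[\big(u_t-u_0(y)h(u)\big)^2+\eps^2|\nabla_yu|^2\Big]\,\rmd t\,\rmd y\to0\,.
\end{equation}
Moreover, $\|u(y,\cdot)-U_\pm\|_{H^1(0,R_\eps)}\to0$ in measure on $\Sigma_\pm\cap\{|g|<1\}$.
\end{lemma}

\begin{proof}
We have
\begin{equation*}
\mc B_\eps(y)=u_0(y)\,[v(y,R_\eps)-a]+\int_0^{R_\eps}(u_t-u_0(y)h(u))^2\,\rmd t\,.
\end{equation*}
The first term tends to $|\Phi(u_0)-a|$ in $L^1(\pO)$. By semicontinuity, $\liminf\int_{\Omega_{r_\eps}}|\nabla v|\ge\mc H^{n-1}(M)$. These two contributions already add up to $m_0$, so the first three claims follow from \eqref{seq}. The last one follows from \eqref{layers} and Lemma~\ref{ode}.
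\end{proof}

We now cut the level set $\{w=s\}$ at distance $\eps T(s)$ from the wall. The function $T$ is chosen according to the two cases of Theorem~\ref{main}:
\begin{itemize}
\item[(a)] $K\ge K_0$ is fixed and $T(s)=\min\{\max\{K,K_0+|s|\},L\}$;
\item[(b)] $K=L$ and $T\equiv L$.
\end{itemize}
With $\eta=\mathbf 1_{\{t\le T(w)\}}$, define
\begin{align*}
\mc W_\eps(y)&=\int_0^L\eta\,\big[u_t^2+V(u)-\sigma v_t\big]\,\rmd t-2ab+\eps^2\,,\\
\mc I_\eps&=\int_{\pO}\Big[\frac1\eps\mc W_\eps+\eps\int_0^L\eta\,|\nabla_yu|^2\,\rmd t\Big]\,\rmd y\,,\\
\mc M_\eps(y)&=\int_0^{R_\eps}\min\{t,K\}\,\big[u_t^2+V(u)\big]\,\rmd t\,.
\end{align*}
For small $\eps$ we have $\mc W_\eps\ge0$, by Lemma~\ref{cut} in case (a) and by Lemma~\ref{flat} in case (b). In case (a) we even have
\begin{equation}
\label{coer}
\min_\pm\int_0^L\eta\,(u_t\mp h(u))^2\,\rmd t\le C\,\mc W_\eps\,.
\end{equation}
Thus $\mc I_\eps$ is the Modica--Mortola functional on the wall mentioned in the Introduction.

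\begin{proposition}
\label{split}
In both cases $\mc I_\eps\le CL$, and
\begin{equation*}
\frac{E_\eps(u)-m_0}\eps\ge\mc I_\eps-K\int_{\mc C}\sin\theta-\int_{\pO}H\mc M_\eps-C\rme^{-cK}-K\,o(1)\,,
\end{equation*}
where $C$ does not depend on $K$, and $o(1)\to0$ as $\eps\to0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the outer part.} Let $O=\{x\in\Omega\colon d(x)>\eps T(w(x))\}$ and $A_s=\{w>s\}$. The map $\Psi_s=\mathrm{id}+\eps T(s)X$ is a diffeomorphism of $\Omega$ onto $\Omega_{\eps T(s)}$. We set
\begin{equation*}
\tilde A_s=\Psi_s^{-1}\big(A_s\cap\Omega_{\eps T(s)}\big)\,,\qquad\Delta_s=E_0(\tilde A_s)-m_0\ge0\,.
\end{equation*}
Let $\dive_uX$ be the tangential divergence of $X$ along the level sets of $u$. We use the coarea formula and expand the Jacobian of $\Psi_s^{-1}$. Since the total energy is bounded,
\begin{equation}
\label{outer}
\begin{split}
\int_O|\nabla v|&=\int\rho(s)\,P(A_s;\Omega_{\eps T(s)})\,\rmd s\\
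&=\int\rho(s)\,P(\tilde A_s;\Omega)\,\rmd s+\eps\int_OT(w)\dive_uX\,|\nabla v|+O(\eps^2L^2)\,.
\end{split}
\end{equation}
For a.e.\ $(y,s)$, the trace of $\chi_{\tilde A_s}$ at $y$ is the limit of $\chi_{A_s}(y,t)$ as $t\downarrow T(s)$. It equals $\chi_{A_s}(y,0)$ plus the signed number of crossings of the level $s$ in $(0,T(s)]$. By the one-dimensional area formula,
\begin{equation*}
\int\rho(s)\,\chi_{\tilde A_s}(y)\,\rmd s=a+\int_0^L\eta\,v_t\,\rmd t\,.
\end{equation*}
Hence, by \eqref{E0} and \eqref{2ab},
\begin{equation}
\label{outer2}
\int\rho(s)\,P(\tilde A_s;\Omega)\,\rmd s=m_0+\int\rho(s)\Delta_s\,\rmd s-\int_{\pO}\Big[2ab+\sigma\int_0^L\eta\,v_t\,\rmd t\Big]\,\rmd y\,.
\end{equation}

\smallskip\noindent
\emph{Step 2: the inner part.} The energy in $\Omega\setminus O$ is at least
\begin{equation*}
\int_{\pO}\int_0^L\eta\,\Big[(1-\eps tH)\big(u_t^2+V(u)\big)+(1-C\eps L)\,\eps^2|\nabla_yu|^2\Big]\,\rmd t\,\rmd y-C\eps^2L^2\,.
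\end{equation*}
The energy in $O$ is at least $\int_O|\nabla v|$. Adding up, \eqref{outer} and \eqref{outer2} give
\begin{equation}
\label{basic}
\frac{E_\eps(u)-m_0}\eps\ge\frac1\eps\int\rho(s)\Delta_s\,\rmd s+(1-C\eps L)\,\mc I_\eps+\mc S-C\eps L^2\,,
\end{equation}
where
\begin{equation*}
\mc S=\int_OT(w)\dive_uX\,|\nabla v|-\int_{\pO}H\int_0^L\eta\,t\,\big[u_t^2+V(u)\big]\,\rmd t\,\rmd y\,.
\end{equation*}
Since $|\mc S|\le CL$, from \eqref{seq} we deduce
\begin{equation}
\label{bounds}
\frac1\eps\int\rho(s)\Delta_s\,\rmd s+\mc I_\eps\le CL\,.
\end{equation}
In particular $\eps L\,\mc I_\eps\to0$, and it only remains to evaluate $\mc S$.

\smallskip\noindent
\emph{Step 3: the tails.} Let $\mc S'$ be defined as $\mc S$, with $T$ replaced by the constant $K$. In case (b), $\mc S'=\mc S$. In case (a),
\begin{equation*}
|\mc S-\mc S'|\le C\int_O(T(w)-K)\,|\nabla v|+C\int_{\pO}\int_K^L\eta\,t\,\big[u_t^2+V(u)+\eps^2|\nabla_yu|^2\big]\,\rmd t\,\rmd y\,.
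\end{equation*}
We have $P(A_s;\Omega_{\eps T(s)})\le2(m_0+\Delta_s)$. By the coarea formula, \eqref{tails}, and \eqref{bounds}, the first integral is at most $C\rme^{-cK}+C\eps L^2$. In the second one, $\eta=1$ implies $|w|\ge t-K_0$, and hence $V(u)\le C\rme^{-ct}$. Using $u_t^2\le2(u_t\mp h)^2+2V$ and \eqref{coer}, we bound this integral by $C\rme^{-cK}+C\eps L\,\mc I_\eps$. Thus
\begin{equation*}
|\mc S-\mc S'|\le C\rme^{-cK}+o(1)\,.
\end{equation*}

\smallskip\noindent
\emph{Step 4: the first variation.} The first term of $\mc S'$ is $K\int_{\Omega_{\eps K}}\dive_uX\,|\nabla v|$. By Lemma~\ref{first}, the measures $\mathbf 1_{\Omega_{r_\eps}}\nabla v\,\rmd x$ converge weakly to $D\chi_A$, with convergence of the total masses. Reshetnyak's continuity theorem \cite[Theorem~2.39]{afp} and Proposition~\ref{var} yield
\begin{equation*}
\int_{\Omega_{r_\eps}}\dive_uX\,|\nabla v|\to\int_M\dive_MX=-\int_{\mc C}\sin\theta\,.
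\end{equation*}
In the layer $\{\eps K<d<r_\eps\}$ we have $\nabla X=\nabla^2d$, which annihilates $\nu$. There, $\dive_uX\,|\nabla v|$ differs from $-H|\nabla v|$ by at most $Cr_\eps|\nabla v|+C|\nabla_yv|$. By \eqref{layers} and the Schwarz inequality, the integral of $|\nabla_yv|$ over the layer tends to zero. Moreover $|v_t|=u_t^2+V(u)-(|u_t|-h(u))^2$. Using \eqref{layers} again,
\begin{equation*}
\int_{\{\eps K<d<r_\eps\}}\dive_uX\,|\nabla v|=-\int_{\pO}H\int_K^{R_\eps}\big[u_t^2+V(u)\big]\,\rmd t\,\rmd y+o(1)\,.
\end{equation*}
Therefore $\mc S'=-K\int_{\mc C}\sin\theta-\int_{\pO}H\mc M_\eps+K\,o(1)$, and \eqref{basic} gives the result.
\end{proof}

\section{$\Gamma$-convergence}
\label{sec:6}

If $u_\eps\to u_0\notin\mc U$, then $\liminf E_\eps(u_\eps)>m_0$, and there is nothing to prove. For the $\Gamma$-liminf inequalities we may thus assume \eqref{seq}, and we may pass to subsequences. We denote by $\mathsf n$ the unit conormal of $\mc C_{\rm reg}$ in $\pO$ that points into $\Sigma_+$.

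\begin{proof}[Proof of Theorem~\ref{main}(a): $\Gamma$-liminf]
Fix a large $K$. We have $\mc M_\eps\le K\mc B_\eps$, so Lemma~\ref{first} shows that $\mc M_\eps$ converges in $L^1(\Sigma_\pm)$ to
\begin{equation*}
\int_0^\infty\min\{t,K\}\,\rho(\gamma\pm t)\,\rmd t=\kappa_\pm+O(\rme^{-cK})\,.
\end{equation*}
By Proposition~\ref{split}, it is enough to prove
\begin{equation}
\label{goal}
\liminf_{\eps\to0}\mc I_\eps\ge\int_{\mc C}\big(\tau+K\sin\theta\big)-C/K\,,
\end{equation}
and then to let $K\to\infty$.

\smallskip\noindent
\emph{Step 1: slicing.} Let $\mc C'\subset\mc C_{\rm reg}$ be compact and let $r>0$ be small. On $\pO$ we use the coordinates $(y,x)\mapsto\exp_y(\eps x\,\mathsf n(y))$, with $y\in\mc C'$ and $|x|<r/\eps$. For fixed $y$ we regard $u$ as a function of $(x,t)$. Since all the terms in $\mc I_\eps$ are nonnegative,
\begin{equation*}
\mc I_\eps\ge(1-Cr)\int_{\mc C'}\mc I^y_\eps\,,\qquad\mc I^y_\eps=\int_{-r/\eps}^{r/\eps}\Big[\mc W_\eps+\int_0^L\eta\,u_x^2\,\rmd t\Big]\,\rmd x\,.
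\end{equation*}
Here $C$ may depend on $\mc C'$. We claim that, for a.e.\ $y\in\mc C'$ and $r$ small,
\begin{equation}
\label{slice}
\liminf_{\eps\to0}\mc I^y_\eps\ge\tau(g(y))+K\sin\theta(y)-C/K-C_Kr\,,
\end{equation}
with $C$ independent of $\mc C'$ and $K$. Then \eqref{goal} follows from Fatou's lemma, by letting $r\to0$ and $\mc C'\uparrow\mc C_{\rm reg}$. Since $\tau<0$, in proving \eqref{slice} we may assume $\mc I_\eps^y\le K$.

\smallskip\noindent
\emph{Step 2: localization of the transition.} We say that $x$ has type $\pm$ if
\begin{equation*}
\int_0^K(u_t\mp h(u))^2(x,t)\,\rmd t\le K^{-4}\,.
\end{equation*}
By \eqref{coer}, the points without a type form a set of measure at most $CK^5$. Along a subsequence, the inner integral in \eqref{layers} tends to zero a.e.\ on $\pO$. Hence, for a.e.\ $y$ and small $\eps$, some $x<0$ has type $-$ and some $x>0$ has type $+$. We join these two points by an increasing chain of points having a type, with steps of length at most $CK^5+1$. This gives $x_-<x_+$, of types $-$ and $+$, with $\ell=x_+-x_-\le K^6$.

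\smallskip\noindent
\emph{Step 3: freezing the coefficients.} Since $|\sigma|<1$ and $\mc I^y_\eps\le K$, the integral of $\eta\,(|\nabla u|^2+V(u))$ over $(x_-,x_+)\times(0,L)$ is at most $C_K$. We may therefore replace $\sigma,a,b$ by their values at $y$, with an error $C_Kr$. Let $q$, $\theta$, $U_\pm$, $\kappa_\pm$ refer to $g(y)$, and let $Q=(x_-,x_+)\times(0,K)$. Recalling \eqref{Theta}, and that $q\ge0$ and $\eta=1$ on $Q$, we find
\begin{equation}
\label{frozen}
\mc I^y_\eps\ge\int_Qq(u)-2ab\,\ell+\big[\Theta_T(x_+)-\Theta_T(x_-)\big]\sin\theta-C_Kr\,.
\end{equation}
Let $\tilde u=\bam(w-\gamma(x)+\gamma(0))$, where $\gamma(x)=w(x,0)$. It is obtained from $u$ through the flow of $h$, which is smooth on $[-1,1]$. Hence, for $\eps\le r$, $\tilde u$ differs from $u$ by at most $Cr$ uniformly, and by at most $C_Kr$ in $H^1(Q)$. Moreover $\tilde u(\cdot,0)=g(y)$ and, for small $r$,
\begin{equation*}
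\int_0^K(\tilde u_t\mp h(\tilde u))^2(x_\pm,t)\,\rmd t\le2K^{-4}\,.
\end{equation*}
By Lemma~\ref{ode}, $\|\tilde u(x_\pm,\cdot)-U_\pm\|_{H^1(0,K)}\le CK^{-2}$. Proposition~\ref{box} applies to $\tilde u$ and gives
\begin{equation*}
\int_Qq(u)-2ab\,\ell\ge\tau+(\kappa_++\kappa_-)\sin\theta-C/K-C_Kr\,.
\end{equation*}
The inner integral in \eqref{Theta} equals $v$ for $t\le K$, and it is at most $C\rme^{-ct}$ for $t>K$. Since $\int_0^\infty(1-\Phi(U_+))=\kappa_+$ and $\int_0^\infty\Phi(U_-)=\kappa_-$, we obtain
\begin{equation*}
\Theta_T(x_+)-\Theta_T(x_-)\ge K-\kappa_+-\kappa_--C/K-C_Kr\,.
\end{equation*}
Inserting the last two bounds in \eqref{frozen} proves \eqref{slice}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b): $\Gamma$-liminf]
Now $K=L$. By Proposition~\ref{split} it suffices to show that
\begin{equation}
\label{goalb}
\liminf_{\eps\to0}\frac{\mc I_\eps}L\ge\int_{\mc C}\sin\theta\,,\qquad\liminf_{\eps\to0}\int_{\pO}\frac{-H\mc M_\eps}{|\log\eps|}\ge\mc G^{\log}(u_0)\,.
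\end{equation}

Let $\xi$ be a smooth tangent field on $\pO$, with compact support in $\{|g|<1\}$ and $|\xi|\le\sin\theta$. We use \eqref{slab}, with $\nabla_x=\eps\nabla_y$, on the support of $\xi$, and $\mc W_\eps\ge0$ elsewhere. After an integration by parts,
\begin{equation*}
\mc I_\eps\ge-\int_{\pO}\dive\xi\,\Big[\int_0^Lv\,\rmd t-\Theta_{T_0}\Big]\,\rmd y-C_\xi\,\eps^2\,.
\end{equation*}
The function $\Theta_{T_0}$ is bounded. By Lemma~\ref{first}, $L^{-1}\int_0^Lv\,\rmd t\to\chi_{\Sigma_+}$ in measure on $\{|g|<1\}$. Hence $\liminf\mc I_\eps/L\ge-\int_{\Sigma_+}\dive\xi$. If $\xi$ is supported near a compact subset of $\mc C_{\rm reg}$, the right hand side equals $\int_{\mc C}\xi\cdot\mathsf n$. Taking the supremum over such $\xi$ gives the first bound in \eqref{goalb}.

The functions $\mc M_\eps/|\log\eps|\le\lambda\mc B_\eps$ are equi-integrable. By Lemma~\ref{first} they tend to zero in measure on $\{|g|<1\}$, and also on $\{g=u_0\}$, where $\mc B_\eps\to0$. What is left of the wall is $Z$, where $H\le0$ by Proposition~\ref{var}. We consider $Z_-$, the other part being symmetric.

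On $Z_-$ we have $\sigma=1$ and $a=0$, so that $\mc W_\eps\ge\int_0^Lf^2\,\rmd t$ with $f=u_t-h(u)$. Since $\mc I_\eps\le CL$, we have $\int_0^Lf^2\le\eps L^2$ outside a set of measure $C/L$. Fix $t_0<1/\beta_-$, and choose $\beta>\beta_-$ with $\beta t_0<1$. As long as $1+u$ is small, $u_t\le\frac\beta2(1+u)+|f|$. Since $u(y,0)=-1$, Gronwall's lemma gives
\begin{equation*}
1+u(y,t)\le C\rme^{\beta t/2}\sqrt\eps\,L\le C\eps^{(1-\beta t_0)/2}L\,,\qquad 0\le t\le t_0|\log\eps|\,.
\end{equation*}
The energy $\int[u_t^2+V(u)]\,\rmd t=\int[v_t+f^2]\,\rmd t$ of the interval $(0,t_0|\log\eps|)$ thus tends to zero in measure, while $\mc B_\eps\to1$. It follows that $(t_0-\mc M_\eps/|\log\eps|)_+\to0$ in measure on $Z_-$. Letting $t_0\uparrow1/\beta_-$ completes the proof of \eqref{goalb}.
\end{proof}

For minimizers, the matching upper bound proved below forces equality in \eqref{goalb}. Then $\mc M_\eps/|\log\eps|\to1/\beta_\pm$ in measure on $Z_\pm\cap\{H\neq0\}$. Since $\lambda>1/\beta_\pm$, the energy along these normals concentrates at $t/|\log\eps|=1/\beta_\pm$. This proves Remark~\ref{thick}.

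\begin{proof}[Proof of Theorem~\ref{main}: $\Gamma$-limsup]
Let $u_0\in\mc U$.

\smallskip\noindent
\emph{Step 1: a first competitor.} Let $\delta=u_0\operatorname{dist}(\cdot,M\cup\pO)$. This function is Lipschitz, with $|\nabla\delta|=1$ a.e. Set
\begin{equation*}
g_\eps=\med\{-1+\sqrt\eps,\;g,\;1-\sqrt\eps\}\,,
\end{equation*}
which equals $g$ in case (a) when $\eps$ is small. We extend $\gamma_\eps=\bam^{-1}(g_\eps)$ to $\Omega$, by making it constant along the normals and multiplying by a fixed cutoff equal to one near the wall. Then $|\gamma_\eps|\le C|\log\eps|$ and $|\nabla\gamma_\eps|\le C\eps^{-1/2}$. In case (a) both quantities are bounded. Define
\begin{equation*}
u_\eps=\bam(\gamma_\eps+\delta/\eps)\,,\qquad v_\eps=\Phi(u_\eps)\,.
\end{equation*}
Then $u_\eps\to u_0$ in $L^1(\Omega)$, $u_\eps=g_\eps$ on $\pO$, and
\begin{equation}
\label{ident}
E_\eps(u_\eps)=\int_\Omega\nabla\delta\cdot\nabla v_\eps+\eps\int_\Omega V(u_\eps)\,|\nabla\gamma_\eps|^2\,.
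\end{equation}
The first integrand equals $2V(u_\eps)(\eps^{-1}+\nabla\delta\cdot\nabla\gamma_\eps)\ge V(u_\eps)/\eps$. Hence the second term is at most $\eps^2\|\nabla\gamma_\eps\|_\infty^2$ times the first.

Almost every point of $\Omega$ has a unique nearest point in $M\cup\pO$. This point lies on $\pO$ or is a regular point of $M$. We compute the first integral in \eqref{ident} by the area formula, along the normal segments that realize the distance. On them the integrand is, up to orientation, the derivative of $v_\eps$, and it is nonnegative.

From a regular point of $M$ there issue two segments, ending at points $x^+$ and $x^-$ in the two phases. If $k_i$ are the principal curvatures, the Jacobian at signed distance $s$ is $\prod_i(1-sk_i)$. Its factors are nonnegative and have mean one, so that it is at most one. The contribution per unit area is therefore at most
\begin{equation}
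\label{rayM}
1-\big[1-v_\eps(x^+)\big]-v_\eps(x^-)\,.
\end{equation}
If the segment from $y\in\pO$ has length $\ell>0$, a ball tangent to the wall at $y$ lies in a single phase. For a.e.\ $y$ this phase is $u_0(y)$. At distance $\eps t$ the Jacobian is at most $j_\eps(t)=1-\eps tH+C\eps^2t^2$, and we take $C$ so large that $j_\eps\ge0$. On $\Sigma_\pm$, the contribution per unit area is then at most
\begin{equation}
\label{rayW}
\int_0^\infty\rho(\gamma_\eps\pm t)\,j_\eps(t)\,\rmd t-\int_{\ell/\eps}^\infty\rho(\gamma_\eps\pm t)\,j_\eps(t)\,\rmd t+O(\eps^2)\,.
\end{equation}
Let $\mc D_\eps\ge0$ be the total integral of the terms subtracted in \eqref{rayM} and \eqref{rayW}. Since $|\Phi(g_\eps)-\Phi(g)|\le C\eps$, we arrive at
\begin{equation}
\label{upper}
E_\eps(u_\eps)\le m_0-\eps\sum_\pm\int_{\Sigma_\pm}H\,\kappa_\pm(g_\eps)-\mc D_\eps+\mc R_\eps\,,
\end{equation}
where $\mc R_\eps=O(\eps^2)$ in case (a) and $\mc R_\eps=O(\eps)$ in case (b).

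\smallskip\noindent
\emph{Step 2: conclusion in case (b).} The functions $\kappa_\pm(g_\eps)/|\log\eps|$ are bounded. They converge to $1/\beta_\mp$ on $\{g=\mp1\}$ and to zero elsewhere. Since $H\le0$ on $Z$, \eqref{upper} gives
\begin{equation*}
E_\eps(u_\eps)\le m_0+\eps|\log\eps|\,\big(\mc G^{\log}(u_0)+o(1)\big)\,.
\end{equation*}
We restore the boundary datum by adding $(g-g_\eps)(y)\,(1-d/\eps)_+$. This changes $u_\eps$ only in a set of volume $O(\eps)$. There the new function is within $C\sqrt\eps$ of a well, and its gradient is at most $C\eps^{-1/2}$. The additional energy is $O(\eps)$, and case (b) is proved.

\smallskip\noindent
\emph{Step 3: the contact line in case (a).} We show that
\begin{equation}
\label{loss}
\liminf_{\eps\to0}\frac{\mc D_\eps}\eps\ge-\int_{\mc C}\tau_0(g)\,.
\end{equation}
Since $\mc D_\eps$ is the integral of a nonnegative function, we may restrict it to a neighborhood of a compact subset of $\mc C_{\rm reg}$. There each phase $\pm1$ is bounded by two smooth faces, one in $M$ and one in $\pO$. They meet at the angle $\omega_+=\pi-\theta$, respectively $\omega_-=\theta$.

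Consider the point of a face at distance $\eps x$ from $y\in\mc C_{\rm reg}$. The segment issuing from it into the phase $\pm1$ has length at most $\eps x\tan(\omega_\pm/2)+o(\eps)$, because farther on the other face is closer. The lower limit of the corresponding subtracted term is thus at least $\int_{x\tan(\omega_\pm/2)}^\infty\rho(\gamma\pm t)\,\rmd t$. The integral of this quantity over $x>0$ is $\kappa_\pm\cot(\omega_\pm/2)$. Summing over the two faces and the two phases gives $-\tau_0$, and \eqref{loss} follows from Fatou's lemma.

\smallskip\noindent
\emph{Step 4: relaxation of the core.} For fixed $\varphi$, $\mc P(g,\varphi)$ is continuous in $g$. The infimum in \eqref{tau} is bounded on $\pO$, and it can be taken over a countable family containing $\varphi=0$. Given $\alpha>0$, we can therefore find $\varphi\in C_c^\infty(\mc C_{\rm reg}\times\bb H)$ such that
\begin{equation*}
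\int_{\mc C}\mc P\big(g(y),\varphi(y,\cdot)\big)\le\int_{\mc C}(\tau-\tau_0)+\alpha\,.
\end{equation*}
Indeed, it suffices to use finitely many members of the family, multiplied by cutoff functions on $\mc C_{\rm reg}$ with disjoint supports. Near $\mc C_{\rm reg}$ we use the coordinates $(y,x,t)$ introduced in the proof of the $\Gamma$-liminf, and we set $\bar u_\eps=u_\eps+\varphi(y,x,t)$. This function equals $g$ on $\pO$ and converges to $u_0$.

By Young's law, in these coordinates $\delta/\eps\to\med\{-t,x\sin\theta+t\cos\theta,t\}$ locally uniformly. Hence $u_\eps\to u_{g(y)}$ locally uniformly, and $\eps\nabla u_\eps$ is bounded. The difference $E_\eps(\bar u_\eps)-E_\eps(u_\eps)$ is affine in $\nabla u_\eps$, so that weak convergence of the gradients suffices to give
\begin{equation*}
\lim_{\eps\to0}\frac{E_\eps(\bar u_\eps)-E_\eps(u_\eps)}\eps=\int_{\mc C}\mc P\big(g(y),\varphi(y,\cdot)\big)\,.
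\end{equation*}
With \eqref{upper} and \eqref{loss}, this yields $\limsup\eps^{-1}(E_\eps(\bar u_\eps)-m_0)\le\mc G(u_0)+\alpha$. As $\alpha$ is arbitrary, the proof is complete.
\end{proof}

\appendix
\section{First variation of the limiting interface}
\label{sec:a}

When $|g|<1$, Proposition~\ref{var} is essentially the divergence theorem. The point of the general statement is that there is no contribution from the set $\{|g|=1\}$, near which we use no boundary regularity of $M$.

\begin{proof}[Proof of Proposition~\ref{var}]
For $\varphi\in C^1(\bb R^n)$ set $\Lambda(\varphi)=-\int_M\dive_M(\varphi X)$. Let $\zeta$ be smooth and nonincreasing, equal to one near $0$ and to zero on $[1,\infty)$. Since $M$ is stationary in $\Omega$, we may replace $\varphi$ by $\varphi\,\zeta(d/r)$. This gives
\begin{equation*}
\Lambda(\varphi)=\lim_{r\to0}\frac1r\int_M\varphi\,|\zeta'(d/r)|\,|\nabla^Md|^2\,.
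\end{equation*}
Thus $\Lambda$ is a finite nonnegative measure on $\overline M\cap\pO$. The same cutoff shows that $\int_M\dive_MY=0$ for each $C^1$ field $Y$ that vanishes on $\pO$. We have to prove that $\Lambda$ is the measure $\sin\theta\,\mc H^{n-2}$ on $\mc C$.

\smallskip\noindent
\emph{Step 1: the set $\{|g|<1\}$.} Comparing $A$ with $A\setminus B_r$ gives $\mc H^{n-1}(M\cap B_r)\le Cr^{n-1}$ for every ball $B_r$. Hence $\Lambda(B_r)\le Cr^{n-2}$, and $\Lambda(\mc C\setminus\mc C_{\rm reg})=0$. Near $\mc C_{\rm reg}$, the divergence theorem and Young's law give $\Lambda=\sin\theta\,\mc H^{n-2}$. It remains to prove that $\Lambda(\{|g|=1\})=0$ and that $H\le0$ on $Z$.

\smallskip\noindent
\emph{Step 2: absolute continuity on $\{|g|=1\}$.} Let $N\subset\{g=-1\}$ be compact, and let $N_r$ be its $r$-neighborhood in $\bb R^n$. Take a smooth function $0\le\varphi_r\le1$, supported in $N_r$ and equal to one near $N$, with $|\nabla\varphi_r|\le C/r$. We compare $A$ with its image $A'\subset\Omega$ under the diffeomorphism $\mathrm{id}+r^2\varphi_rX$, using the formula
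\begin{equation*}
E_0(A)=P(A;\bb R^n)-2\int_{\pO}a\chi_A+\int_{\pO}a\,.
\end{equation*}
We have $a=0$ on $N$ and $a\le C(1+g)^2\le Cr^2$ on $N_r\cap\pO$. Since $\mc H^{n-1}(\pO\cap N_r\setminus N)\to0$, the second term increases by at most $o(r^2)$. The first one increases by at most
\begin{equation*}
-r^2\Big[\Lambda(\varphi_r)+\int_{\Sigma_+}H\varphi_r\Big]+Cr^4\int_{M\cup\Sigma_+}|\nabla(\varphi_rX)|^2\,.
\end{equation*}
The last term is $o(r^2)$, because $\mc H^{n-1}((M\cup\Sigma_+)\cap N_r\setminus N)\to0$. By minimality of $A$, letting $r\to0$,
\begin{equation*}
0\le\Lambda(N)\le-\int_{N\cap Z}H\,.
\end{equation*}
Using $\Omega\setminus A$ in place of $A$, we get the same bound for $N\subset\{g=1\}$. As $N$ is arbitrary, $H\le0$ a.e.\ on $Z$, and the restriction of $\Lambda$ to $\{|g|=1\}$ is absolutely continuous with respect to $\mc H^{n-1}$.

\smallskip\noindent
\emph{Step 3: $\Lambda$ has zero density.} The set $M$ has finite measure and is disjoint from $\pO$. Hence, for $\mc H^{n-1}$-a.e.\ $y\in\pO$,
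\begin{equation}
\label{dens}
\mc H^{n-1}(M\cap B_r(y))=o(r^{n-1})\,.
\end{equation}
Fix such a $y$, and let $S(r)$ be the supremum of $d$ on $M\cap B_r(y)$, or zero if this set is empty. The affine function $l(x)=(x-y)\cdot\nu(y)$ satisfies $|d-l|\le C_1r^2$ on $\overline\Omega\cap B_{2r}(y)$. On this set, $f=(l-2C_1r^2)_+$ vanishes near $\pO$, and $f\le d\le f+3C_1r^2$. Being convex, $f$ is weakly subharmonic on $M$. The mean value inequality for stationary varifolds \cite[\S17]{simon} and \eqref{dens} give, for $x\in M\cap B_r(y)$ and small $r$,
\begin{equation*}
f(x)\le Cr^{1-n}\int_{M\cap B_r(x)}f\le\tfrac18S(2r)\,.
\end{equation*}
Thus $S(r)\le\frac18S(2r)+3C_1r^2$, and by iteration $S(r)\le C_yr^2$.

Now let $\varphi\ge0$ be supported in $B_{2r}(y)$ and equal to one on $B_r(y)$, with $|\nabla^2\varphi|\le Cr^{-2}$. The field $d\,\nabla\varphi$ vanishes on $\pO$. Adding the identity $\int_M\dive_M(d\,\nabla\varphi)=0$ to the definition of $\Lambda(\varphi)$, we get
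\begin{equation*}
\Lambda(B_r(y))\le\Lambda(\varphi)=\int_M\big[d\,\dive_M\nabla\varphi-\varphi\,\dive_M\nabla d\big]\le C_y\,\mc H^{n-1}(M\cap B_{2r}(y))\,.
\end{equation*}
By \eqref{dens}, the density of $\Lambda$ with respect to $\mc H^{n-1}$ vanishes a.e.\ on $\pO$. Together with Step~2, this shows that $\Lambda(\{|g|=1\})=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abs} G.~Alberti, G.~Bouchitt\'e, P.~Seppecher, \emph{Phase transition with the line-tension effect}. Arch. Rational Mech. Anal. \textbf{144} (1998), 1--46.

\bibitem{afp} L.~Ambrosio, N.~Fusco, D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}. Oxford University Press, 2000.

\bibitem{ab} G.~Anzellotti, S.~Baldo, \emph{Asymptotic development by $\Gamma$-convergence}. Appl. Math. Optim. \textbf{27} (1993), 105--123.

\bibitem{abo} G.~Anzellotti, S.~Baldo, G.~Orlandi, \emph{$\Gamma$-asymptotic developments, the Cahn--Hilliard functional, and curvatures}. J. Math. Anal. Appl. \textbf{197} (1996), 908--924.

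\bibitem{bbg} L.~Bertini, P.~Butt\`a, A.~Garroni, \emph{Boundary effects in the gradient theory of phase transitions}. SIAM J. Math. Anal. \textbf{44} (2012), 926--945.

\bibitem{ch} J.W.~Cahn, J.E.~Hilliard, \emph{Free energy of a nonuniform system. I. Interfacial free energy}. J. Chem. Phys. \textbf{28} (1958), 258--267.

\bibitem{cs} F.~Colasanto, P.~Steinke, \emph{Second-order $\Gamma$-limit for the Cahn--Hilliard functional with Dirichlet boundary conditions}. arXiv:2510.15431.

\bibitem{dpm} G.~De Philippis, F.~Maggi, \emph{Regularity of free boundaries in anisotropic capillarity problems and the validity of Young's law}. Arch. Ration. Mech. Anal. \textbf{216} (2015), 473--568.

\bibitem{fls} J.~Fischer, T.~Laux, T.M.~Simon, \emph{Convergence rates of the Allen--Cahn equation to mean curvature flow: a short proof based on relative entropies}. SIAM J. Math. Anal. \textbf{52} (2020), 6222--6233.

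\bibitem{fkl1} I.~Fonseca, L.~Kreutz, G.~Leoni, \emph{Second-order $\Gamma$-limit for the Cahn--Hilliard functional with Dirichlet boundary conditions, I}. arXiv:2501.10452.

\bibitem{fkl2} I.~Fonseca, L.~Kreutz, G.~Leoni, \emph{Second-order $\Gamma$-limit for the Cahn--Hilliard functional with Dirichlet boundary conditions, II}. arXiv:2501.09036.

\bibitem{hk} E.~Heintze, H.~Karcher, \emph{A general comparison theorem with applications to volume estimates for submanifolds}. Ann. Sci. \'Ecole Norm. Sup. \textbf{11} (1978), 451--470.

\bibitem{lm} G.~Leoni, R.~Murray, \emph{Second-order $\Gamma$-limit for the Cahn--Hilliard functional}. Arch. Ration. Mech. Anal. \textbf{219} (2016), 1383--1451.

\bibitem{lum} S.~Luckhaus, L.~Modica, \emph{The Gibbs--Thompson relation within the gradient theory of phase transitions}. Arch. Rational Mech. Anal. \textbf{107} (1989), 71--83.

\bibitem{maggi} F.~Maggi, \emph{Sets of finite perimeter and geometric variational problems}. Cambridge University Press, 2012.

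\bibitem{modica} L.~Modica, \emph{Gradient theory of phase transitions with boundary contact energy}. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{4} (1987), 487--512.

\bibitem{mm} L.~Modica, S.~Mortola, \emph{Un esempio di $\Gamma^-$-convergenza}. Boll. Un. Mat. Ital. B \textbf{14} (1977), 285--299.

\bibitem{ors} N.C.~Owen, J.~Rubinstein, P.~Sternberg, \emph{Minimizers and gradient flows for singularly perturbed bi-stable potentials with a Dirichlet condition}. Proc. Roy. Soc. London Ser. A \textbf{429} (1990), 505--532.

\bibitem{pbh} S.~Perkovi\'c, E.M.~Blokhuis, G.~Han, \emph{Line and boundary tensions at the wetting transition: two fluid phases on a substrate}. J. Chem. Phys. \textbf{102} (1995), 400--413.

\bibitem{rw} J.S.~Rowlinson, B.~Widom, \emph{Molecular theory of capillarity}. Clarendon Press, 1982.

\bibitem{simon} L.~Simon, \emph{Lectures on geometric measure theory}. Australian National University, 1983.

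\bibitem{vdw} J.D.~van der Waals, \emph{The thermodynamic theory of capillarity under the hypothesis of a continuous variation of density} (1893). English translation in J. Stat. Phys. \textbf{20} (1979), 197--244.

\end{thebibliography}

\end{document}
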